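\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\OD}{\widetilde{\mathcal O}_D}
\newcommand{\II}{\operatorname{II}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The equations of type $\II_k$ unprojection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The type $\II_k$ unprojection depends on parameters $k\geq 1$ and $n\geq 2$.
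Papadakis found its linear relations for $k=1$, and its quadratic relation for
$k=1$, $n=3$. We give closed formulas, with integer coefficients, for the linear
relations (Theorem~\ref{thm!linear}) and the quadratic relations
(Theorem~\ref{thm!pfaffian}) for all $k$ and $n$. We also treat, for all
parameter values, divisors defined by larger minors and divisors with additional
linear equations (Theorem~\ref{thm!general}). As an application we obtain all
the Betti numbers of the generic unprojection rings (Theorem~\ref{thm!betti}).
\end{abstract}

\section{Introduction}

Type II unprojection arose in the birational geometry of Fano $3$-folds
(\cite{CPR}, \cite{R}). Papadakis \cite{P2} defined it in general and proved
that it preserves the Gorenstein property. The construction adjoins variables
$s_0,\dots,s_k$ subject to linear and quadratic relations. In \cite{P2} only
the leading terms of these relations are determined.

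Following \cite{P3}, we call the generic complete intersection case the type
$\II_k$ unprojection. It has a second parameter $n\geq 2$. Reid wrote down the
equations for $k=1$, $n=2$ (\cite{R}~Section~9.5). In \cite{P3}, Papadakis
obtained the linear relations for $k=1$ and all $n$. With the help of a computer,
and with $2$ inverted, he also obtained the quadratic relation for $k=1$, $n=3$.
He left two problems open: the quadratic relation for $k=1$, $n\geq 4$, and the
whole calculation for $k\geq 2$. We solve both.

Two variants of the construction have appeared since, in the thesis of Taylor
\cite{Tay}, which we cite through the accounts in \cite{C}, \cite{T1} and
\cite{T2}. In the first, the divisor has $m$ additional linear equations. In the
second, also called type $\II_2$, it is defined by the maximal minors of a
$3\times 6$ matrix. Takagi gave nine equations for the first variant with
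$(k,n,m)=(1,2,1)$ in \cite{T1}~Section~7. For the second he gave nine equations
and a free resolution in \cite{T2}; see also Campo \cite{C}. All the complete
calculations known to us have codimension at most $4$. Our setting, described in
Section~\ref{sec!notation}, includes both variants for arbitrary $k$, $n$ and $m$.

The method is as follows. The data include a monic polynomial $P$ of degree
$k+1$. Each root $t$ of $P$ gives a Kustin--Miller unprojection \cite{KM}, with
one new variable $S(t)$, and $s_0,\dots,s_k$ are the coefficients of $S(t)$.
This yields the linear relations in Section~\ref{sec!linear}. The quadratic
relations amount to a formula for $S(t)S(t')$, where $t,t'$ are distinct roots.
Relations between such products also occur in the parallel unprojection of Neves
and Papadakis \cite{NP}. Here the difficulty is to find a formula that has no
pole when the roots come together.

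Section~\ref{sec!quadratic} contains the main results.
Theorem~\ref{thm!pfaffian} gives such a formula for $m=0$ in terms of
$4\times 4$ Pfaffians, and Theorem~\ref{thm!general} gives one for all $m$. Both
are defined over $\Z$ and are $\SL_n$ invariant, and the proofs use no computer
calculation. Subsection~\ref{sub!kisone} rewrites the case $k=1$ in the notation
of \cite{P3}.

Section~\ref{sec!betti} determines the Betti numbers. For generic complete
intersections, this answers the numerical part of a question on resolutions in
\cite{P2}~Section~5. We do not write down the higher differentials, and we do
not treat unprojections of schemes that are not complete intersections.

\section{Notation}\label{sec!notation}

Fix $k\geq 1$, $n\geq 2$ and $m\geq 0$. The ambient ring $R$ is a Noetherian
Cohen--Macaulay domain, with chosen elements $z_i$, $a_{ij}$, $w_l$ for
$0\leq i\leq k$, $1\leq j\leq n$, $1\leq l\leq m$.

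\subsection{Residues}

We set
\[
 P(t)=t^{k+1}-\sum_{i=0}^k z_it^i,\qquad E=R[t]/(P),\qquad
 \frac{P(t)-P(T)}{t-T}=\sum_{i=0}^kP_i(t)T^i .
\]
For a polynomial $F(t)$, let $\res F=\res_tF$ be the coefficient of $t^k$ in the
remainder of $F$ modulo $P$. We use the classical formulas
\begin{equation}\label{eq!euler}
 \res(t^iP_j)=\delta_{ij}\quad(0\leq i,j\leq k),\qquad
 \res F=\sum_{P(\theta)=0}\frac{F(\theta)}{(dP/dt)(\theta)} .
\end{equation}
The second holds over any field in which $P$ has $k+1$ distinct roots.

\subsection{The two formats}

Let $V$ be the free $R$-module of rank $\ell=n(k+1)$, with coordinate functions
$\xi_{ij}$ ($0\leq i\leq k$, $1\leq j\leq n$). We order them lexicographically
and also write them as $\xi_1,\dots,\xi_\ell$. Let $\Lambda=\bigwedge V^*$, with
the product written by juxtaposition. Contraction with a vector $v$ is denoted
by $\iota_v$, and $\omega(v_1,\dots,v_e)=\iota_{v_e}\cdots\iota_{v_1}\omega$.
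An alternating matrix $(A_{\mu\nu})$ is identified with the $2$-form
$\sum_{\mu<\nu}A_{\mu\nu}\xi_\mu\xi_\nu$.

Each format specifies an integer $r\geq1$, a matrix $M$, vectors $x,y\in V$ and
$u(t)\in V[t]$, some linear forms $\rho(t)\in V^*[t]$, and $2$-forms
$A_1,\dots,A_{N-1}$, where
\[
 N=r+m+1 .
\]

\paragraph{Format A.} Let $r=nk-1$ and $a_{k+1,j}=\sum_iz_ia_{ij}$. We set
\[
 x_{ij}=a_{ij},\qquad y_{ij}=a_{i+1,j},\qquad u(t)=y-tx,\qquad
 \rho_j(t)=\sum_{i=0}^kP_i(t)\xi_{ij}.
\]
Note that $\rho_j(u)=-P(t)a_{0j}$. The matrix $M$ has rows $y,x$, and the $A_p$
are arbitrary $2$-forms.

\paragraph{Format B.} Let $r=n-1$. Let $u_{ij}(t)$ be the remainder of
$t^i(a_{0j}+a_{1j}t+\dots+a_{kj}t^k)$ modulo $P$, and write
$u(t)=v_0+tv_1+\dots+t^kv_k$. The matrix $M$ has rows $v_0,\dots,v_k$. We set
\[
 x=-v_1,\quad y=v_0,\quad
 \rho_{ij}(t)=\xi_{i+1,j}-t\xi_{ij}\ \ (i<k),\quad
 A_p=\iota_{v_k}\cdots\iota_{v_2}\Theta_p,
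\]
where the $\Theta_p$ are arbitrary $(k+1)$-forms. Thus
$A_p(x,y)=\Theta_p(v_0,\dots,v_k)$.

\medskip
In both formats we choose an $(N-1)\times m$ matrix $C=(c_{pl})$ over $R$ and set
\[
 f_p^0=A_p(x,y),\qquad f_p=f^0_p+\sum_{l}c_{pl}w_l,\qquad \phi_p=\iota_xA_p .
\]
So $f_1,\dots,f_{N-1}$ are arbitrary elements of the ideal $I_M$ generated by
the maximal minors of $M$ and by $w_1,\dots,w_m$. The definitions give
\begin{equation}\label{eq!basic}
 \rho(u(t))\equiv 0\bmod P,\qquad
 \iota_{u(t)}A_p=\iota_yA_p-t\phi_p,\qquad
 \iota_{u(t)}\phi_p=f_p^0 .
\end{equation}

There are $\ell-r-1$ forms $\rho(t)$, and they are unitriangular in
$\xi_{r+2},\dots,\xi_\ell$. Hence the quotient $\Lambda_t$ of $\Lambda[t]$ by
these forms is the exterior algebra over $R[t]$ on $\xi_1,\dots,\xi_{r+1}$. We write
\[
 [\omega]_t=\text{the coefficient of $\xi_1\cdots\xi_{r+1}$ in the image of
 $\omega$ in $\Lambda_t$}.
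\]
Let $\Phi(t)$ be the $(N-1)\times N$ matrix whose $p$-th row consists of the
$r+1$ coefficients of $\phi_p\in\Lambda_t$, followed by $c_{p1},\dots,c_{pm}$.
We set
\[
 (g_1,\dots,g_N)=(u_1(t),\dots,u_{r+1}(t),w_1,\dots,w_m),\qquad
 J=(g_1,\dots,g_N)\subset E .
\]
By (\ref{eq!basic}), every coordinate of $u$ is an $E$-linear combination of
$u_1,\dots,u_{r+1}$, and
\begin{equation}\label{eq!fg}
 f_p=\sum_{\mu=1}^N\Phi_{p\mu}\,g_\mu\quad\text{in }E .
\end{equation}

\subsection{The unprojection ring}

We set $I_X=(f_1,\dots,f_{N-1})$ and $I_D=J\cap R$, so that $I_X\subset I_D$.
Let $\Oh_X=R/I_X$ and $\Oh_D=R/I_D$, with spectra $X$ and $D$, and let
$\OD=E/J$. Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] The ideal $J$ is prime of height $N$, and $\Oh_D\subset\OD$ is an
equality outside a closed subset of codimension at least $2$ in $D$. The ideal
$I_X$ is prime of height $N-1$, and $\Oh_X$ is normal.
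\end{itemize}
Then $D$ is a prime divisor of $X$, and the Koszul complexes on the $f_p$ and on
the $g_\mu$ are acyclic. Let $K$ be the fraction field of $\Oh_X$. As in
\cite{P2}, the unprojection ring is
\[
 \Oh_Y=\Oh_X[I_D^{-1}]\subset K,\qquad
 I_D^{-1}=\{h\in K: hI_D\subset\Oh_X\}.
\]

Let $R_0$ be $\Z$ or a field. In the \emph{generic case over $R_0$}, the ring $R$
is the polynomial ring over $R_0$ in the $z_i$, $a_{ij}$, $w_l$, $c_{pl}$ and the
coefficients of the $A_p$ (format A) or of the $\Theta_p$ (format B).

\begin{lemma}\label{lem!generic}
In the generic case {\rm(H)} holds and $I_M^{-1}=I_D^{-1}$. The same is true if
some of the variables $z_1,\dots,z_k$ are replaced by $0$.
\end{lemma}

\begin{proof}
The equations $P,g_1,\dots,g_N$ eliminate $N+1$ variables from $R[t]$. These are
$z_0$, the $w_l$, and either the $a_{ij}$ with $i\geq1$ (format A) or the
$a_{0j}$ (format B). So $\OD$ is a polynomial ring and $J$ is prime of height $N$.

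By Nakayama's lemma, $\Oh_D=\OD$ near a point of $D$ unless $P$ and the $g_\mu$
have a common factor of degree at least $2$ there. Above such a point, the
divided differences $(P(t)-P(T))/(t-T)$ and $(g_j(t)-g_j(T))/(t-T)$,
$1\leq j\leq n$, have a common root $T$. The first is monic in $T$. The others
are $-a_{0j}$ in format A and $a_{1j}+a_{2j}(t+T)+\cdots$ in format B. This is a
condition of codimension $n\geq2$.

Next, $I_M$ cuts out $D$ as a set and equals $I_D$ at the generic point of $D$.
In format B, the minors generate the zeroth Fitting ideal of the $R$-module
$E/(u_1,\dots,u_n)$, and this ideal equals the annihilator wherever the module is
cyclic. In format A, the points with $x=0$, $w=0$ lie on $D$. Where $x_\mu$ is
invertible, $t\mapsto y_\mu/x_\mu$ defines an inverse of $R/I_M\to\OD$.

Each $f_p$ is a combination of the generators of $I_M$ with independent variables
as coefficients. So $X\setminus D$ is a vector bundle over a nonempty open subset
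of $\Spec R_0[z,a,w]$. It is regular and irreducible of codimension $N-1$. Since
$D$ has codimension $N$, it contains no component of $X$. Hence $X$ is an
irreducible complete intersection. At the generic point of $D$, the $f_p$ are
$N-1$ generic vectors of the $N$-dimensional cotangent space of $\Spec R$, so $X$
is regular there too. By Serre's criterion $\Oh_X$ is a normal domain. Finally,
$I_M$ and $I_D$ agree in codimension one on $X$, so they have the same inverse.
\end{proof}

\begin{rem}
The type $\II_k$ unprojection of \cite{P2}~Section~3.1 is the generic case over
$\Z$ of format A, with $m=0$ and $z_1=\dots=z_k=0$. Taylor's first variant
corresponds to $k=1$ and $m$ arbitrary. The setting of \cite{T2} is format B with
$k=n=2$, $m=0$ and $z_2=0$.
\end{rem}

\section{Linear relations of type $\II_k$ unprojection}\label{sec!linear}

Let $\Delta_\mu(t)$ be $(-1)^{\mu-1}$ times the minor of $\Phi(t)$ obtained by
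deleting column $\mu$. In $R[s]=R[s_0,\dots,s_k]$ we define, for
$1\leq\mu\leq N$ and $0\leq i\leq k$,
\begin{equation}\label{eq!linear}
 L_{\mu i}=\res\bigl(t^i(S g_\mu-\Delta_\mu)\bigr),\qquad\text{where}\quad
 S(t)=\sum_{j=0}^ks_jP_j(t).
\end{equation}
By (\ref{eq!euler}), $\res(t^iS)=s_i$ for $0\leq i\leq k+1$, with the convention
\[
 s_{k+1}=z_0s_0+\dots+z_ks_k .
\]
For example, in format A and for $\mu\leq nk$,
\[
 L_{\mu i}=y_\mu s_i-x_\mu s_{i+1}-\res(t^i\Delta_\mu).
\]

\begin{theorem}\label{thm!linear}
Assume {\rm(H)}. The equations $L_{\mu i}=0$ have a unique solution
$\hat s=(\hat s_0,\dots,\hat s_k)$ in $K^{k+1}$. The $\hat s_i$ lie in
$I_D^{-1}$, and there is an isomorphism of $\Oh_X$-modules
\begin{equation}\label{eq!adjunction}
 \OD\longrightarrow I_D^{-1}/\Oh_X,\qquad t^i\longmapsto \hat s_i .
\end{equation}
Hence $\Oh_Y=\Oh_X[\hat s_0,\dots,\hat s_k]$. Every polynomial of degree at most
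one in $s$ that vanishes at $\hat s$ is an $R$-linear combination of the $f_p$
and the $L_{\mu i}$.
\end{theorem}

\begin{proof}
The first step is the unprojection of a complete intersection inside a complete
intersection (cf.~\cite{KM} and \cite{P1}~Section~4), carried out over $E$. Let
$E_X=E\otimes_R\Oh_X$ and $E_K=E\otimes_RK$. By (\ref{eq!fg}) and Cramer's rule,
$g_\mu\Delta_\nu=g_\nu\Delta_\mu$ in $E_X$. Since $I_D\neq I_X$, we have
$JE_K=E_K$. So there is a unique $\hat S\in E_K$ with $\hat Sg_\mu=\Delta_\mu$
for all $\mu$. By (\ref{eq!euler}) this is the first assertion, with
$\hat s_i=\res(t^i\hat S)$.

Let $J^{-1}=\{T\in E_K:TJ\subset E_X\}$. The map $T\mapsto(Tg_\mu)_\mu$
identifies $J^{-1}$ with the cycles of degree $N-1$ in the Koszul complex
$\mathbf K(g;E_X)$, and $E_X$ with the boundaries. It sends $\hat S$ to the
product of the rows $\Phi_p$ of $\Phi$. Consider the quasi-isomorphisms of
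differential graded algebras
\[
 \mathbf K(g;E_X)\longleftarrow \mathbf K(f;E)\otimes_E\mathbf K(g;E)
 \longrightarrow \mathbf K(f;\OD).
\]
The complex on the right has zero differential. If the $\epsilon_p$ are the
generators of $\mathbf K(f;E)$, the product of the cycles $\epsilon_p-\Phi_p$
maps to $\pm\Phi_1\cdots\Phi_{N-1}$ on the left and to
$\epsilon_1\cdots\epsilon_{N-1}$ on the right. Hence $J^{-1}/E_X$ is a free
$\OD$-module with basis $\hat S$.

The pairing $(T_1,T_2)\mapsto\res(T_1T_2)$ on $E$ is perfect, so
$E_K/E_X\cong\Hom_R(E,K/\Oh_X)$. Taking the elements killed by $J$ gives
\[
 J^{-1}/E_X\cong\Hom_{\Oh_X}(\OD,K/\Oh_X)=\Ext^1_{\Oh_X}(\OD,\Oh_X).
\]
The support of $\OD/\Oh_D$ has codimension at least $3$ in the Cohen--Macaulay
scheme $X$. So restriction to $\Oh_D$ maps the last module isomorphically onto
$\Ext^1_{\Oh_X}(\Oh_D,\Oh_X)=I_D^{-1}/\Oh_X$. The composite is $T\mapsto\res T$,
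which proves (\ref{eq!adjunction}).

Finally, suppose $h+\sum h_i\hat s_i=0$ with $h,h_i\in R$. Then $\sum h_it^i$
lies in $J$, which is spanned over $R$ by the $t^ig_\mu$. So $\sum h_is_i$ is
the linear part of an $R$-linear combination of the $L_{\mu i}$. Subtracting this
combination leaves an element of $R$ that vanishes in $K$, hence lies in $I_X$.
\end{proof}

From now on, $I_Y$ denotes the kernel of $R[s]\to\Oh_Y$, $s_i\mapsto\hat s_i$.

\section{Quadratic relations of type $\II_k$ unprojection}\label{sec!quadratic}

Given $\alpha(t)\in R[t]$ and $\beta(t,t')\in R[t,t']$, we set
\[
 \alpha_i=\res(t^i\alpha),\qquad
 \beta_{ij}=\res_t\res_{t'}\bigl(t^i(t')^j(t-t')\beta\bigr),
\]
and, for $0\leq i<j\leq k$,
\begin{equation}\label{eq!quadratic}
 Q_{ij}=(s_{i+1}+\alpha_i)s_j-(s_{j+1}+\alpha_j)s_i+\beta_{ij}.
\end{equation}
For an alternating matrix $A$ and a set $I$ of four indices, $\Pf_I(A)$ is the
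Pfaffian of the corresponding principal submatrix. The next theorem, together
with Theorem~\ref{thm!linear}, solves the two problems of \cite{P3}.

\begin{theorem}\label{thm!pfaffian}
Assume {\rm(H)} and $m=0$. Let $\kappa(t)$ be the alternating $\ell\times\ell$
matrix with entries $\kappa_{\mu\nu}(t)=[\xi_\mu\xi_\nu\phi_2\cdots\phi_r]_t$,
and set
\[
 \alpha(t)=\sum_{\mu<\nu}(A_1)_{\mu\nu}\,\kappa_{\mu\nu}(t),\qquad
 \beta(t,t')=\sum_{|I|=4}\Pf_I(A_1)\,
   \Pf_I\Bigl(\frac{\kappa(t)-\kappa(t')}{t-t'}\Bigr).
\]
Then $I_Y$ is generated by the $f_p$, the $L_{\mu i}$ and the $Q_{ij}$.
\end{theorem}

For arbitrary $m$ we need more notation. Let $e_1,\dots,e_{N-1}$ be the standard
basis of $W=R^{N-1}$. For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,N-1\}$, let
$\lambda_I$ be the determinant of the square matrix with columns
$e_{i_1},\dots,e_{i_r}$ followed by the columns of $C$. We set
\[
 \Omega=\sum_I\lambda_I\,\phi_{i_1}\cdots\phi_{i_r},\qquad
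 \Psi=\sum_I\lambda_I\,A_{i_1}\phi_{i_2}\cdots\phi_{i_r}.
\]
Take a second set $\xi'_1,\dots,\xi'_\ell$ of exterior variables and put
$\bar\xi_\mu=\xi'_\mu-\xi_\mu$. For $\omega\in\Lambda$, let $\omega'$ and
$\bar\omega$ be the results of substituting $\xi'$ and $\bar\xi$ for $\xi$.
Define a linear functional by
$[\omega_1\omega_2']_{t,t'}=[\omega_1]_t[\omega_2]_{t'}$.
If $r=1$, we set $\Gamma=\sum_{|I|=4}\Pf_I(\Psi)\,\bar\xi_I$, the divided square
of $\bar\Psi$. If $r\geq2$, we set
\begin{align*}
 \chi&=\sum_I\lambda_I\,A_{i_1}A_{i_r}\phi_{i_2}\cdots\phi_{i_{r-1}},\\
 \eta_p&=\sum_{I,\,j\,:\,i_j=p}(-1)^{j-1}\lambda_I\,
   \phi'_{i_1}\cdots\phi'_{i_{j-1}}\phi_{i_{j+1}}\cdots\phi_{i_r},\\
 \Gamma&=\sum_{p<q}\bar A_p\bar A_q\eta_p\eta_q-\Omega\bar\chi .
\end{align*}

\begin{theorem}\label{thm!general}
Assume {\rm(H)}, with $m$ arbitrary. The polynomial $[\Gamma]_{t,t'}$ is divisible
by $(t-t')^2$ in $R[t,t']$. Set
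\[
 \alpha(t)=[\Psi]_t,\qquad \beta(t,t')=-\frac{[\Gamma]_{t,t'}}{(t-t')^2}.
\]
Then $I_Y$ is generated by the $f_p$, the $L_{\mu i}$ and the $Q_{ij}$.
\end{theorem}

\subsection{A reduction lemma}

In the generic case over $\Z$, the ring $\Z[z,a,w]$ embeds in $K$, by the proof
of Lemma~\ref{lem!generic}. So $P$ has distinct roots in an algebraic closure
$\overline K$. Moreover $u(t)\neq0$ at each root $t$, since the rows of $M$ are
independent over $K$.

For any data satisfying (H), we also introduce the graded ring
\[
 G=\Oh_X\oplus\OD\sigma\oplus\OD\sigma^2\oplus\cdots
\]
and the surjection $\psi\colon R[s]\to G$ with $\psi(s_i)=t^i\sigma$.

\begin{lemma}\label{lem!reduction}
Let $\alpha,\beta$ be defined in the generic case over $\Z$. Suppose that for
any two distinct roots $t,t'\in\overline K$ of $P$, with $\tau=t-t'$, we have
\begin{equation}\label{eq!key}
 \tau^2\hat S(t)\hat S(t')
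 +\tau\bigl(\alpha(t)\hat S(t')-\alpha(t')\hat S(t)\bigr)=-\tau^2\beta(t,t').
\end{equation}
Then for all data satisfying {\rm(H)}, the ideal $I_Y$ is generated by the $f_p$,
the $L_{\mu i}$ and the specializations of the $Q_{ij}$. Moreover, the ideal of
leading forms of $I_Y$ with respect to $s$ is $\ker\psi$.
\end{lemma}

\begin{proof}
Dividing (\ref{eq!key}) by $\tau$ gives an identity that holds for equal roots as
well. Multiply it by $t^i(t')^j$ and apply the second formula of
(\ref{eq!euler}) in both variables. The result is $Q_{ij}(\hat s)=0$ in the
generic case.

Any data satisfying (H) are a specialization of the generic data, which we mark
by a superscript $g$. As $D$ is the support of $E/J$, it is the preimage of
$D^g$. So some $h\in I_D^g$ has nonzero image in $\Oh_X$. The generic $\hat s_i$
lie in $\Oh_X^g[1/h]$, which maps to $K$. By the uniqueness in
Theorem~\ref{thm!linear}, they map to the $\hat s_i$ of the given data. Therefore
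the ideal $I'=(f_p,L_{\mu i},Q_{ij})$ is contained in $I_Y$.

For the converse we adapt the valuation argument of \cite{P2}~Section~2.2. Since
$\Oh_X$ is normal, an element of $I_D^{-1}\setminus\Oh_X$ has valuation $-1$
along $D$. By (\ref{eq!adjunction}) this applies to $\hat s_0$.

For $1\leq i\leq j\leq k$, the leading form of $Q_{i-1,j}$ is
$s_is_j-s_{i-1}s_{j+1}$, and it is killed by $\psi$. Using these forms to lower
the smallest index repeatedly, we reduce any form $H$ of degree $e\geq1$ in $s$
to a form $s_0^{e-1}\sum h_is_i$. We claim that the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ agrees with an element of $I_Y$ up to terms of lower degree;
\item[(ii)] $\sum h_it^i\in J$, that is, $\psi(H)=0$;
\item[(iii)] $H$ agrees with an element of $I'$ up to terms of lower degree.
\end{enumerate}
If (i) holds, then $\hat s_0^{e-1}\sum h_i\hat s_i$ has valuation at least $1-e$.
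So $\sum h_i\hat s_i\in\Oh_X$, and (\ref{eq!adjunction}) gives (ii). If (ii)
holds, then $\sum h_is_i$ is the linear part of a combination of the $L_{\mu i}$,
which gives (iii). Clearly (iii) implies (i). Since $I_Y\cap R=I_X$, the claim
identifies the ideal of leading forms. It also gives $I_Y=I'$, by induction on
the degree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm!pfaffian}}

We verify (\ref{eq!key}). Write $A=A_1$, $u=u(t)$ and $\tilde u=u(t')$. Over
$\overline K$ we have $f^0_p=f_p=0$. So by (\ref{eq!basic}), $\iota_u$ acts on
$\Lambda_t$ and kills every $\phi_p$. For any three indices, the form
$\xi_\mu\xi_\nu\xi_\theta\phi_2\cdots\phi_r$ has degree $r+2$, hence is zero in
$\Lambda_t$. Applying $\iota_u$ gives
\[
 u_\mu\kappa_{\nu\theta}(t)-u_\nu\kappa_{\mu\theta}(t)
 +u_\theta\kappa_{\mu\nu}(t)=0 .
\]
Thus $u\wedge\kappa(t)=0$, where $\kappa(t)$ is viewed as a bivector. As
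$u\neq0$, and by the same argument at $t'$, there are vectors $\pi,\tilde\pi$ with
\[
 \kappa(t)=u\wedge\pi,\qquad \kappa(t')=\tilde u\wedge\tilde\pi .
\]
For $\mu\leq r+1$ we get
\[
 \hat S(t)u_\mu=\Delta_\mu(t)=[\xi_\mu\phi_1\cdots\phi_r]_t
 =u_\mu\phi_1(\pi)-\pi_\mu\phi_1(u)=u_\mu\phi_1(\pi).
\]
So $\hat S(t)=\phi_1(\pi)$, and likewise $\hat S(t')=\phi_1(\tilde\pi)$. By
(\ref{eq!basic}), $\iota_{\tilde u}A=\iota_uA+\tau\phi_1$. Hence
$A(u,\tilde u)=0$ and
\begin{align*}
 A(u,\pi)&=\alpha(t), & A(\tilde u,\pi)&=\alpha(t)+\tau\hat S(t),\\
 A(\tilde u,\tilde\pi)&=\alpha(t'), & A(u,\tilde\pi)&=\alpha(t')-\tau\hat S(t').
\end{align*}
The divided square of $\kappa(t)-\kappa(t')$ has coordinates
$\Pf_I(\kappa(t)-\kappa(t'))$ and equals
$-u\wedge\pi\wedge\tilde u\wedge\tilde\pi$. Pairing it with
$\frac12A^2=\sum_I\Pf_I(A)\xi_I$, we obtain
\begin{align*}
 -\tau^2\beta(t,t')&=(\tfrac12A^2)(u,\pi,\tilde u,\tilde\pi)\\
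 &=A(u,\pi)A(\tilde u,\tilde\pi)-A(u,\tilde u)A(\pi,\tilde\pi)
   +A(u,\tilde\pi)A(\pi,\tilde u)\\
 &=\alpha(t)\alpha(t')
   -\bigl(\alpha(t')-\tau\hat S(t')\bigr)\bigl(\alpha(t)+\tau\hat S(t)\bigr).
\end{align*}
This is (\ref{eq!key}), and Lemma~\ref{lem!reduction} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm!general}}

By Lemma~\ref{lem!reduction} we may work in the generic case over $\Z$. Let
$\lambda=\sum_I\lambda_Ie_{i_1}\cdots e_{i_r}\in\bigwedge^rW$. Over the fraction
field of $\Z[c_{pl}]$, it is a Pl\"ucker vector of the left kernel of $C$. So it
is decomposable, and it is killed by contraction with each column of $C$. Let
$\partial_p$ be contraction with the $p$-th coordinate function on $W$. For
$0\leq p\leq N-1$, define an algebra homomorphism $\gamma_p$ on $\bigwedge W$ by
\[
 \gamma_p(e_i)=\phi'_i\quad(i\leq p),\qquad \gamma_p(e_i)=\phi_i\quad(i>p).
\]
Then $\gamma_0(\lambda)=\Omega$ and $\gamma_{N-1}(\lambda)=\Omega'$. For $r\geq2$
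we have $\eta_p=\gamma_p(\partial_p\lambda)=\gamma_{p-1}(\partial_p\lambda)$, and
decomposability gives $\lambda\,\partial_p\lambda=0$. Therefore
\begin{equation}\label{eq!telescope}
 \gamma_p(\lambda)-\gamma_{p-1}(\lambda)=\bar\phi_p\eta_p,\qquad
 \gamma_{p-1}(\lambda)\eta_p=\gamma_p(\lambda)\eta_p=0 .
\end{equation}

\begin{lemma}\label{lem!degree}
When written in the variables $\xi,\bar\xi$, the form $\Gamma$ has degree at most
$r-1$ in $\xi$. Consequently $(t-t')^2$ divides $[\Gamma]_{t,t'}$.
\end{lemma}

\begin{proof}
The first statement is clear for $r=1$. For $r\geq2$ it suffices to show, for
$p<q$, that the part of $\eta_p\eta_q$ of degree at least $r$ in $\xi$ is
\begin{equation}\label{eq!toppart}
 \Omega\sum_{I\,:\,i_1=p,\ i_r=q}\lambda_I\,
 \bar\phi_{i_2}\cdots\bar\phi_{i_{r-1}} .
\end{equation}
Both expressions are quadratic in $\lambda$, and all $\lambda_I$ are nonzero. So
after passing to the fraction field and rescaling, we may write
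$\lambda=\zeta_1\cdots\zeta_r$ with $\partial_p\zeta_i=\delta_{i1}$ and
$\partial_q\zeta_i=\delta_{ir}$. Then $\eta_p=\gamma_p(\zeta_2\cdots\zeta_r)$ and
$\eta_q=(-1)^{r-1}\gamma_q(\zeta_1\cdots\zeta_{r-1})$, so
\[
 \eta_p\eta_q=\gamma_q(\zeta_1)\,\gamma_p(\zeta_2\cdots\zeta_r)
 \prod_{i=2}^{r-1}\bigl(\gamma_q(\zeta_i)-\gamma_p(\zeta_i)\bigr).
\]
Now $\gamma_q(e_j)-\gamma_p(e_j)$ is $\bar\phi_j$ if $p<j\leq q$, and is zero
otherwise. So the product over $i$ equals the sum in (\ref{eq!toppart}). The
factor in front of it equals $\Omega$ plus terms of lower degree in $\xi$. This
proves the first statement.

Up to sign, $[\Gamma]_{t,t'}$ is the coefficient of
$\xi_1\cdots\xi_\ell\,\bar\xi_1\cdots\bar\xi_\ell$ in the product of $\Gamma$
with the $\ell-r-1$ factors
\[
 \rho(t)\,\rho(t')'=\rho(t)\,\overline{\rho(t')}
 +\rho(t)\bigl(\rho(t')-\rho(t)\bigr).
\]
The first summand has degree $1$ in $\xi$. The second has degree $2$ in $\xi$ and
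is divisible by $t-t'$. To reach degree $\ell$ in $\xi$, the second summand must
be chosen at least twice.
\end{proof}

It remains to verify (\ref{eq!key}). Fix distinct roots $t,t'$ of $P$. We work
in $\Lambda_t\otimes\Lambda_{t'}$, the exterior algebra over $\overline K$ on
$\xi_1,\dots,\xi_{r+1},\xi'_1,\dots,\xi'_{r+1}$. By (\ref{eq!basic}) it carries
an antiderivation $d$ with $d\xi_\mu=u_\mu(t)$ and $d\xi'_\mu=u_\mu(t')$, and
\[
 d\phi_p=d\phi'_p=f^0_p,\qquad d\bar\phi_p=0,\qquad d\bar A_p=\tau\bar\phi_p .
\]
Since $u(t)\neq0$, the map $d$ is injective in the top degree $2r+2$. We put
\[
 \Sigma_1=\hat S(t)\,\xi_1\cdots\xi_{r+1},\qquad
 \Sigma_2=\hat S(t')\,\xi'_1\cdots\xi'_{r+1},\qquad \varepsilon=(-1)^{r+1}.
\]
Laplace expansion gives $\Delta_\mu(t)=[\xi_\mu\Omega]_t$ for $\mu\leq r+1$. So
the linear relations give $d\Sigma_1=\Omega$ and $d\Sigma_2=\Omega'$.

Suppose that $h$ and $\Gamma_0$ are forms of degrees $r+1$ and $2r+2$ with
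\begin{equation}\label{eq!homotopy}
 dh=\tau(\Omega'-\Omega),\qquad
 d\Gamma_0=\tau(\varepsilon h\Omega'-\Omega h).
\end{equation}
Since $\Sigma_1\Omega=\Omega'\Sigma_2=0$, we have
\begin{gather*}
 d(\Sigma_1\Sigma_2)=\Omega\Sigma_2+\varepsilon\Sigma_1\Omega',\\
 d(h\Sigma_2)=-\tau\Omega\Sigma_2+\varepsilon h\Omega',\qquad
 d(\Sigma_1h)=\Omega h+\varepsilon\tau\Sigma_1\Omega' .
\end{gather*}
The injectivity of $d$ now gives
\begin{equation}\label{eq!gammazero}
 \Gamma_0=\tau^2\Sigma_1\Sigma_2+\tau(h\Sigma_2-\Sigma_1h).
\end{equation}
We will deduce that
\begin{equation}\label{eq!gamma}
 \Gamma=\tau^2\Sigma_1\Sigma_2+\tau(\Psi\Sigma_2-\Sigma_1\Psi'),
\end{equation}
which becomes (\ref{eq!key}) on applying $[\ ]_{t,t'}$.

If $r=1$, then $h=\bar\Psi$ and $\Gamma_0=\Gamma=\frac12h^2$ satisfy
(\ref{eq!homotopy}), and (\ref{eq!gammazero}) is (\ref{eq!gamma}).

Assume $r\geq2$. Over $K$ the column $(f^0_p)$ is a linear combination of the
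columns of $C$. So contraction with it kills $\lambda$, and hence kills
$\partial_p\lambda$. Each $\gamma_p$ carries this contraction to $d$, so
$d\eta_p=0$. We set
\[
 h_p=\bar A_p\eta_p,\qquad h=\sum_ph_p,\qquad \Gamma_0=\sum_{p<q}h_ph_q .
\]
By (\ref{eq!telescope}), $dh_p=\tau(\gamma_p(\lambda)-\gamma_{p-1}(\lambda))$.
Summing, we get $dh=\tau(\Omega'-\Omega)$ and
\[
 d\Gamma_0=\tau\sum_q\bigl(\gamma_{q-1}(\lambda)-\Omega\bigr)h_q
 +\varepsilon\tau\sum_ph_p\bigl(\Omega'-\gamma_p(\lambda)\bigr)
 =\tau(\varepsilon h\Omega'-\Omega h),
\]
where the last step uses (\ref{eq!telescope}) again. So (\ref{eq!gammazero})
holds. The part of $h$ free of $\xi'$ is $\Psi$. The part free of $\xi$ is
$\Psi_+'$, where
\[
 \Psi_+=\varepsilon\sum_I\lambda_I\,A_{i_r}\phi_{i_1}\cdots\phi_{i_{r-1}} .
\]
Thus $h\Sigma_2=\Psi\Sigma_2$ and $\Sigma_1h=\Sigma_1\Psi'_+$. Finally,
$d\bar\chi=\varepsilon\tau(\bar\Psi_+-\bar\Psi)$, while $\Sigma_1\bar\chi=0$
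because its degree is $2r+3$. Applying $d$ to the last equation gives
\[
 \Omega\bar\chi=\tau\Sigma_1(\Psi'-\Psi'_+).
\]
Subtracting this from (\ref{eq!gammazero}) yields (\ref{eq!gamma}). \qed

\subsection{Invariance under $\SL_n$}

In the generic case, let $\SL_n$ act on the index $j$ of the $a_{ij}$ and of $V$,
and dually on the forms $A_p$ or $\Theta_p$. The rows of $M$ transform as vectors
of $V$. The span of the $\rho(t)$ and the form $\xi_1\cdots\xi_{r+1}$ are
preserved. Our formulas use only these objects, contractions, exterior products
and divided squares. Hence $\alpha$, $\beta$ and the $Q_{ij}$ are invariant, in
both theorems.

\subsection{Type $\II_1$ unprojection for all $n$}\label{sub!kisone}

In \cite{P3}, the data are a variable $z$, rows of variables
$\mathbf x,\mathbf y$ of length $n$, generic alternating matrices $A^p$ and
generic symmetric matrices $B^p$, with
\[
 f_p=\mathbf xA^p\mathbf y^T+\mathbf yB^p\mathbf y^T-z\,\mathbf xB^p\mathbf x^T
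 \qquad(1\leq p\leq n-1).
\]
This is format A with $m=0$, $P=t^2-z$ and
\[
 x=(\mathbf x,\mathbf y),\qquad y=(\mathbf y,z\mathbf x),\qquad
 A_p=\begin{pmatrix}A^p&-B^p\\ B^p&0\end{pmatrix}.
\]
Up to sign and factors $z$, the minors of $M$ are
$F_{ij}=\mathbf x_i\mathbf y_j-\mathbf x_j\mathbf y_i$ and
$H_{ij}=\mathbf y_i\mathbf y_j-z\mathbf x_i\mathbf x_j$. For $i\neq j$, the minor
$H_{ij}$ enters $f_p$ with a factor $2$. The proof of Lemma~\ref{lem!generic}
still gives (H), because $H_{ij}^2=H_{ii}H_{jj}+zF_{ij}^2$ and
$\mathbf x_iH_{ij}=\mathbf x_jH_{ii}+\mathbf y_iF_{ij}$.

In $\Lambda_t$ we have $\xi_{n+j}=-t\xi_j$, so the $p$-th row of $\Phi(t)$ is
$\mathbf xA^p+(\mathbf y+t\mathbf x)B^p$. For $i<j$, let $U_{ij}(t)$ be
$(-1)^{i+j-1}$ times the minor of $\Phi(t)$ obtained by deleting row $1$ and
columns $i,j$. These entries define an alternating matrix $U(t)$. Write
$U(t)\equiv U_0+tU_1$ modulo $t^2-z$, and put $A=A^1$, $B=B^1$. After replacing
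$s_1$ by $-s_1$, the $L_{\mu i}$ are, up to sign, the linear relations of
\cite{P3}. The quadratic relation is
\begin{equation}\label{eq!kisone}
\begin{split}
 q={}&s_1^2-zs_0^2+\tfrac12\tr(AU_0)\,s_0+\tfrac12\tr(AU_1)\,s_1
   +\sum_{|I|=4}\Pf_I(A)\Pf_I(U_1)\\
  &+\tr(AU_0BU_1)-\tfrac12\tr(BU_0BU_0)+\tfrac z2\tr(BU_1BU_1).
\end{split}
\end{equation}
Every trace that is halved here has even coefficients.

To obtain (\ref{eq!kisone}) from Theorem~\ref{thm!pfaffian}, note that
$\alpha(t)=-\frac12\tr(AU(t))$. For $t^2=z$ we have $\beta_{01}=\beta(t,-t)$ and
\[
 \frac{\kappa(t)-\kappa(-t)}{2t}=\begin{pmatrix}U_1&-U_0\\-U_0&zU_1\end{pmatrix}.
\]
Now use $\tr(AU_1BU_0)=-\tr(AU_0BU_1)$ and the identity
\[
 \sum_{|I|=4}\Pf_I(Z_1)\Pf_I(Z_2)
 =\tfrac18\bigl(\tr Z_1Z_2\bigr)^2-\tfrac14\tr(Z_1Z_2Z_1Z_2)
\]
for alternating matrices $Z_1,Z_2$.

For $n=2$ we have $U_{12}=1$, and (\ref{eq!kisone}) is Reid's equation
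$s_1^2-zs_0^2-A_{12}s_0+\det B$. For $n=3$ it has the same leading form as the
equation of \cite{P3}~Theorem~4.1. By Theorem~\ref{thm!linear} over $\Z[1/2]$,
the two differ by a combination of the $f_p$ and the linear relations.

\section{Application to free resolutions}\label{sec!betti}

In this section we are in the generic case over a field $F$, in either format,
and we set $c=N+k$.

We use two gradings, for both of which $I_Y$ is homogeneous. The first is
positive. We put $\deg t=\deg w_l=1$ and $\deg z_i=k+1-i$. We put
$\deg a_{ij}=i+1$ in format A and $\deg a_{ij}=k+1-i$ in format B. The
coefficient variables get the degrees that make all $f_p$ homogeneous of one
large degree. Then
\begin{equation}\label{eq!degree}
 \deg s_i=e+i,\qquad e=\sum_p\deg f_p-\sum_\mu\deg g_\mu-k .
\end{equation}
The second grading takes values in $\Z\mathbf f\oplus\Z\mathbf g$. Here $t$ and
the $z_i$ have bidegree $0$, the $a_{ij}$ and $w_l$ have bidegree $\mathbf g$,
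and the coefficient variables are graded so that each $f_p$ has bidegree
$\mathbf f$. Each $s_i$ then has bidegree $\mathbf s=(N-1)\mathbf f-N\mathbf g$.

\begin{theorem}\label{thm!betti}
The ideal $I_Y\subset R[s]$ is Gorenstein of height $c$. The Betti numbers of
$\Oh_Y$ over $R[s]$ are $b_0=b_c=1$ and
\[
 b_h=(k+2)\binom ch-\binom{k+2}{h+1}-\binom{k+2}{c-h+1}\qquad(0<h<c).
\]
In particular, for $N\geq3$ the $f_p$, $L_{\mu i}$ and $Q_{ij}$ generate $I_Y$
minimally.
\end{theorem}

The Gorenstein property is known in the settings of \cite{P2}, \cite{Tay} and
\cite{T2}. We include a short proof that covers all our cases.

\begin{proof}
{\it Step 1.} By Lemma~\ref{lem!reduction}, $G$ is a flat degeneration of $\Oh_Y$
preserving both gradings (\cite{E}~Theorem~15.17). So the two rings have the same
Hilbert series. In each bidegree, the Betti numbers of $\Oh_Y$ are at most those
of $G$, and they have the same alternating sum.

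Consider the exact sequence $0\to\sigma\OD[\sigma]\to G\to\Oh_X\to0$. The module
$\Oh_X$ is resolved by the Koszul complex on the $f_p$ and the $s_i$. The module
$\sigma\OD[\sigma]$ is resolved by the Koszul complex over $E[s]$ on the $g_\mu$
and the $s_i-t^is_0$, $1\leq i\leq k$, shifted by $\mathbf s$. Both are minimal
free $R[s]$-resolutions of length $c$. Their generators fall into the following
blocks, each in homological degree $i+j$:
\[
 \begin{array}{c|c|c}
 \text{block}&\text{rank}&\text{bidegree}\\ \hline
 \mathsf X(i,j)&\binom{N-1}i\binom{k+1}j&i\mathbf f+j\mathbf s\\[3pt]
 \mathsf D(i,j)&(k+1)\binom Ni\binom kj&i\mathbf g+(j+1)\mathbf s
 \end{array}
\]
The total rank in homological degree $h$ is $(k+2)\binom ch$. It follows that
$\Oh_Y$ has codimension $c$ and projective dimension at most $c$, so it is
Cohen--Macaulay.

{\it Step 2.} The Hilbert series for the positive grading satisfy
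\[
 (1-T^e)\frac{H_{\Oh_Y}(T)}{H_R(T)}
 =(1-T^e)\prod_p(1-T^{\deg f_p})
 +T^e\sum_{i=0}^kT^i\prod_\mu(1-T^{\deg g_\mu}).
\]
By (\ref{eq!degree}), the substitution $T\mapsto1/T$ multiplies both summands by
$(-1)^NT^{-e-\sum\deg f_p}$. Stanley's theorem (\cite{BH}~Corollary~4.4.6) says
that a positively graded Cohen--Macaulay domain over a field is Gorenstein if
$H(1/T)=\pm T^aH(T)$ for some $a$. So $\Oh_Y$ is Gorenstein.

{\it Step 3.} Comparing coefficients of $\mathbf f$ and $\mathbf g$, we see that
the only distinct blocks with equal bidegree are the pairs
\[
 \bigl(\mathsf X(0,j+1),\,\mathsf D(0,j)\bigr)\quad\text{and}\quad
 \bigl(\mathsf X(N-1,j),\,\mathsf D(N,j)\bigr),\qquad0\leq j\leq k .
\]
By Step 1, every other block survives in the minimal resolution of $\Oh_Y$. In
particular $\mathsf X(N-1,k+1)$ is its last term.

Consider a pair of the first kind, of bidegree $(j+1)\mathbf s$. In this
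bidegree $\Tor_{j+1}(G,F)$ injects into $\Tor_{j+1}(\Oh_X,F)$. The latter is the
$(j+1)$-st exterior power of the span of the $s_i$, and it injects into
$\Tor_{j+1}(F,F)$. On the other hand, $\ker\psi$ contains no polynomial with a
nonzero linear term in the variables of $R[s]$. So the Koszul cycles of positive
degree over $G$ have no constant terms, and $\Tor_{j+1}(G,F)\to\Tor_{j+1}(F,F)$
is zero. Hence in bidegree $(j+1)\mathbf s$ only $\Tor_j$ can be nonzero, for $G$
and therefore for $\Oh_Y$.

The minimal resolution of $\Oh_Y$ is self-dual, and the duality exchanges the
bidegrees $(k+1-j)\mathbf s$ and $(N-1)\mathbf f+j\mathbf s$. So for a pair of
the second kind only $\Tor_{N+j}(\Oh_Y,F)$ can be nonzero.

Thus in each pair, the whole block $\mathsf X$ cancels against the same number of
generators of the block $\mathsf D$. In homological degree $h$ with $0<h<c$, the
pairs of the first kind remove $\binom{k+1}h+\binom{k+1}{h+1}=\binom{k+2}{h+1}$
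generators. By duality, those of the second kind remove $\binom{k+2}{c-h+1}$.
This proves the formula. For $N\geq3$ it gives
$b_1=(N-1)+N(k+1)+\binom{k+1}2$, which is the number of our generators.
\end{proof}

\begin{rem}
The unprojection has codimension $4$ exactly when $(k,N)$ is $(1,3)$ or $(2,2)$,
and the Betti numbers are then $1,9,16,9,1$. The first cases left open in
\cite{P3} are $(k,n)=(1,4)$ and $(2,2)$, in format A with $m=0$. They give
$1,12,29,29,12,1$ and $1,18,56,78,56,18,1$ respectively.
\end{rem}

\begin{rem}
The generic resolution specializes to a free resolution of $\Oh_Y$ for all data
that satisfy (H) over an $F$-algebra $R$. Indeed, the generic unprojection ring
has an exhaustive filtration whose quotients are the generic $\Oh_X$ and copies
of the generic $\OD$. Their Koszul resolutions stay acyclic after tensoring with
$R$, so all higher $\Tor$ modules with $R$ vanish. In particular,
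Theorem~\ref{thm!betti} holds unchanged for $P=t^{k+1}-z_0$, the case of
\cite{P2}.
\end{rem}

\end{document}
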